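\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\vv}{\vspace{2mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exem}[theorem]{Example}

\begin{document}

\title{On some groups acting freely on a product of two locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\noindent\textbf{Abstract}--A finitely presented group acting freely on a
product of two locally finite trees is a CAT(0) group. We show that the
finitely generated ones are far less constrained. The product of two
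$6$-regular trees carries free actions, with undistorted orbits, of
continuum many pairwise non-commensurable $4$-generator groups, and their
word problems realize every Turing degree. All these groups have the same
Cayley graph as a subgroup of a direct product of two free groups.

\tableofcontents

\section{Introduction}

Let $\cC$ be the class of finitely generated groups that act freely on a
product of two locally finite trees, preserving the factors. It contains
the finitely generated subgroups of a direct product of two free groups,
studied by Baumslag and Roseblade \cite{BR}. It also contains the
torsion-free cocompact lattices of Burger--Mozes \cite{BM} and Wise
\cite{Wi}, and their finitely generated subgroups. Fisher, Larsen,
Spatzier and Stover \cite{FLSS} asked whether it contains the hyperbolic
surface groups. More generally, Button \cite{Bu} considers the problem of
determining which finitely generated groups act properly on a product of
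locally finite trees, and points out how few examples are known.

The groups just listed as members of $\cC$ all embed in cocompact
lattices. We are interested in three concrete forms of the general
problem, which we have not found answered in the literature.\vv

(Q1) Does $\cC$ contain only countably many isomorphism classes?\vv

(Q2) Does every group in $\cC$ embed in a cocompact lattice of a product
of trees, or at least in a finitely presented group?\vv

(Q3) Does every group in $\cC$ have solvable word problem?\vv

A finitely presented group in $\cC$ is the fundamental group of a compact
non-positively curved $2$-complex, by a tower argument (see \cite{BW} and
\cite[II.5.27]{BH}), so its word problem is solvable. On the other hand,
both local finiteness and freeness matter. If local finiteness is dropped,
take any subgroup $H$ of a finitely generated free group $F$, and form the
HNN extension whose stable letter centralizes $H$, as in the last step of
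the Boone--Britton construction \cite{Br}. This group acts freely on the
product of its Bass--Serre tree and a Cayley tree of $F$, and its word
problem is as hard as the membership problem for $H$. If torsion is
allowed, a construction going back to Hall \cite{Ha} gives continuum many
central extensions of the lamplighter group by $\Z/2\Z$. They act properly
on a product of two locally finite trees, because the lamplighter group
does. See \cite{Er} for the use of such extensions in quasi-isometry
questions, and \cite{CFK} for relatives of the lamplighter group. None of
these groups is virtually torsion-free.

We use the same HNN extension, with $H$ the stabilizer of a vertex for an
action of $F$ on a locally finite tree. Such an action can be twisted
arbitrarily far from the base point, and the resulting group remembers
every twist.\vv

Let $Q$ be the free group on $x,y$, and let $T$ be its Cayley tree, with
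vertex set $Q$ and base point $o=1$. Let $\Omega$ be the compact group of
automorphisms of the tree $T$ that fix $o$. To $u\in\Omega$ we attach the
group
\begin{equation}\label{eq-presentation}
G_u=\bigl\langle\, x,y,c,s \ \big|\ [\,s,\ u(w)^{-1}cw\,]=1
\ \text{ for all } w\in Q \,\bigr\rangle .
\end{equation}
The answers to (Q1)--(Q3) are all negative. More precisely, we prove the
following (see Theorems \ref{thm-action}, \ref{thm-word},
\ref{thm-classes} and \ref{thm-rf}).

\begin{theorem}\label{thm-main}
Keep the notation above.

(i) Each $G_u$ acts freely on the product of two $6$-regular trees, and
the orbit map is a bi-Lipschitz embedding. The Cayley graphs of the $G_u$
with respect to $\{x,y,c,s\}$ are all isomorphic as graphs.

(ii) The word problem of $G_u$ is Turing equivalent to $u$, and every
Turing degree occurs. If $u$ is not computable, then $G_u$ does not embed
in any finitely presented group.

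(iii) The $G_u$ fall into $2^{\aleph_0}$ commensurability classes. No Borel
function $\Omega\to\R$ is a complete invariant of the isomorphism type of
$G_u$.

(iv) $G_u$ is residually finite if and only if $Q$ and $u$ generate a
discrete subgroup of $\Aut(T)$. In that case, a finite index subgroup of
$G_u$ embeds in a direct product of two free groups. This happens for
$u=1$, and for only countably many $u$.
\end{theorem}

Thus a single graph is the Cayley graph of a residually free group and
also of torsion-free groups with arbitrarily hard word problem.

The action of $G_u$ on the second tree is not faithful. Our second result
shows that such an action cannot give a \emph{recursively presented}
counterexample to (Q3).

\begin{theorem}\label{thm-rp}
Let $G$ be a finitely generated, recursively presented group acting freely
on a product $T_1\times T_2$ of locally finite trees, preserving the
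factors. Suppose that $G$ acts minimally and without inversions on each
$T_i$, and that one of these two actions is not faithful. Then $G$ has
solvable word problem.
\end{theorem}

We do not decide whether the last hypothesis can be removed. Nor do we
address the question of \cite{FLSS}: every $G_u$ contains $\Z^2$.\vv

We end with the remaining notation. Put
\[ F=Q*\langle c\rangle,\qquad F'=Q*\langle s\rangle . \]
Let $Y$ and $X$ be the Cayley trees of $F$ and $F'$ for the bases
$\{x,y,c\}$ and $\{x,y,s\}$. Both are $6$-regular. Edges are given by
right multiplication, and groups act on the left. An edge labelled $x$ or
$y$ is a \emph{$Q$-edge}; the others are \emph{$c$-edges} or
\emph{$s$-edges}. A \emph{sheet} is a left coset of $Q$, viewed as a
subtree of $X$ or $Y$. We write $|\cdot|$ for word length and $B_r$ for
the ball of radius $r$ about $o$ in $T$.

An action on a tree is \emph{minimal} if there is no proper invariant
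subtree. A subset of a finitely generated group is \emph{recursive}
(resp.\ \emph{recursively enumerable}) if the set of words representing
its elements is. The group is \emph{recursively presented} if $\{1\}$ is
recursively enumerable. We regard $u\in\Omega$ as a function from reduced
words to reduced words.

\section{Combinatorics of actions on a tree}

In this section we collect two general facts, and then study the action of
$F$ on $T$ defined by $u$.

\subsection{Reminders and complements}

For basic facts on groups acting on trees we refer to \cite{Se}.

\begin{lemma}\label{lem-ray}
Let a group act freely on a tree. If the axes of two non-trivial elements
have a ray in common, then these elements commute.
\end{lemma}

\begin{proof}
Far enough along the ray, each of the two elements acts as a translation
of the ray. Their commutator therefore fixes a point, so it is trivial.
\end{proof}

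\begin{lemma}\label{lem-recursive}
Let a finitely generated group $G$ act on a locally finite tree with
finitely many orbits of vertices, and let $v$ be a vertex. If the
stabilizer $G_v$ is recursively enumerable, then it is recursive.
\end{lemma}

\begin{proof}
Choose a finite set $V\ni v$ of representatives for the vertex orbits. For
each $z\in V$ and each neighbour $z'$ of $z$, fix a word $g$ and a vertex
$z''\in V$ with $z'=gz''$, and record which neighbour of $z''$ equals
$g^{-1}z$. This is a finite amount of data.

A path without backtracking from $v$ has vertices
\[ v=z_0,\quad g_1z_1,\quad g_1g_2z_2,\quad\ldots\qquad (z_i\in V). \]
At step $i+1$ one chooses a neighbour of $z_i$, and for $i\geq1$ the only
forbidden choice is $g_i^{-1}z_{i-1}$. So these paths can be listed
effectively, and each vertex of the tree is the endpoint of exactly one of
them. Keeping the paths whose last $z_i$ is $v$, we obtain a computable
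list of words $r_1=1,r_2,\ldots$ containing exactly one representative of
each left coset of $G_v$.

Given a word $g$, enumerate $G_v$ and search for the unique $i$ with
$r_i^{-1}g\in G_v$. Then $g\in G_v$ if and only if $i=1$.
\end{proof}

\subsection{The structure of $\Delta_u$}

Fix $u\in\Omega$. Let $\rho_u:F\to\Aut(T)$ be the homomorphism for which
$Q$ acts by left multiplication and $\rho_u(c)=u$. Put
\[ p_u:F\to Q,\quad p_u(f)=\rho_u(f)(o),\qquad\qquad
\Delta_u=\{f\in F\mid p_u(f)=o\}. \]

\begin{lemma}\label{lem-Delta}
(i) The map $p_u$ takes the same value at the two ends of any $c$-edge,
and maps each sheet of $Y$ isomorphically onto $T$. In particular
$|p_u(f)|\leq|f|$.

(ii) The subgroup $\Delta_u$ is generated by the elements
$\delta_w=u(w)^{-1}cw$, $w\in Q$.
\end{lemma}

\begin{proof}
(i) We have $p_u(fc)=p_u(f)$ because $u$ fixes $o$. For $w\in Q$ we have
$p_u(fw)=\rho_u(f)(w)$, and $\rho_u(f)$ is an automorphism of $T$.

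(ii) Each $\delta_w$ fixes $o$. Let $\Delta'\subset\Delta_u$ be the
subgroup that they generate. The identities
\[ cw=u(w)\delta_w,\qquad c^{-1}u(w)=w\delta_w^{-1} \]
show that the set $Q\Delta'$ is stable under left multiplication by
$c^{\pm1}$. It is also stable under $Q$, so $F=Q\Delta'$. If $w\in Q$ and
$\delta\in\Delta'$, then $p_u(w\delta)=w$. Hence $\Delta_u=\Delta'$.
\end{proof}

The subgroup $\Delta_u$ determines $u$. Nevertheless, once the labels on
$Y$ are forgotten, the map $p_u$ no longer depends on $u$.

\begin{prop}\label{prop-theta}
There is an automorphism $\theta$ of the tree $Y$ that sends $Q$-edges to
$Q$-edges and $c$-edges to $c$-edges, and satisfies $p_u\circ\theta=p_1$.
\end{prop}

\begin{proof}
Contracting each sheet of $Y$ to a point gives a tree whose edges are the
$c$-edges. We define $\theta$ sheet by sheet, by induction on the distance
to the sheet $Q$ in this tree. On $Q$ we take the identity.

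Suppose that $\theta$ is defined on the sheet of $f$, and that the edge
from $f$ to $fc^{\varepsilon}$, with $\varepsilon=\pm1$, leads to a new
sheet. By Lemma \ref{lem-Delta} (i), there is a unique isomorphism
\[ \theta: fc^{\varepsilon}Q\longrightarrow\theta(f)c^{\varepsilon}Q \]
with $p_u\circ\theta=p_1$. Since
\[ p_u(\theta(f)c^{\varepsilon})=p_u(\theta(f))=p_1(f)
=p_1(fc^{\varepsilon}), \]
it sends $fc^{\varepsilon}$ to $\theta(f)c^{\varepsilon}$.

The map so obtained is an isomorphism on each sheet, and satisfies
$\theta(fc)=\theta(f)c$ for all $f$. It is thus a locally bijective map
from the tree $Y$ to itself, hence an automorphism.
\end{proof}

\subsection{A transitivity result}

For $w\in Q$ and $u\in\Omega$, put
\[ u^w=u(w)^{-1}\circ u\circ w\in\Omega, \]
where elements of $Q$ act by left multiplication. One checks that
$(u^w)^{w'}=u^{ww'}$, so $Q$ acts on $\Omega$ by homeomorphisms.

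\begin{lemma}\label{lem-transitive}
Let $u_1,u_2\in\Omega$ and $r\geq1$. There exist $u\in\Omega$ and $w\in Q$
such that $u=u_1$ on $B_r$ and $u^w=u_2$ on $B_r$. In other words, the
action of $Q$ on $\Omega$ is topologically transitive.
\end{lemma}

\begin{proof}
Choose reduced words $\alpha,\beta$ of length $r$, and put
$\alpha'=u_1(\alpha)$ and $\beta'=u_2(\beta)$. Choose letters $z,z'$ such
that the words
\[ w=\alpha z\beta^{-1},\qquad w'=\alpha'z'\beta'^{-1} \]
are reduced. This is possible because at most two of the four letters are
forbidden in each case.

The balls $B_r$ and $wB_r$ are disjoint, and are joined by the edge from
$\alpha$ to $\alpha z=w\beta$. Likewise $B_r$ and $w'B_r$ are disjoint,
and are joined by the edge from $\alpha'$ to $w'\beta'$. So the map equal
to $u_1$ on $B_r$ and to $w'\circ u_2\circ w^{-1}$ on $wB_r$ is an
isomorphism between two finite subtrees of $T$. It extends to an element
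$u\in\Omega$, and $u(w)=w'$. This $u$ has the required properties.
\end{proof}

\section{Constructions of free actions}

\subsection{Preliminaries}\label{subsection-prelim}

Fix $u\in\Omega$. We construct the action of $G_u$ on $X\times Y$ in three
steps. Let $\pi:F'\to Q$ be the retraction that kills $s$, and let $N$ be
its kernel. Then $F'=N\rtimes Q$, and $N$ is free on the elements
$s_w=wsw^{-1}$, $w\in Q$. The map $\pi$ is constant on $s$-edges and maps
each sheet of $X$ isomorphically onto $T$.\vv

\textbf{Step 1.} Let $F$ act on $N$ by permuting the basis:
\[ {}^f s_w=s_{\rho_u(f)(w)}. \]
We claim that $G_u\cong N\rtimes F$. By Lemma \ref{lem-Delta} (ii), $G_u$
is the quotient of $F*\langle s\rangle$ by the relations saying that $s$
commutes with $\Delta_u$. So there is a homomorphism
$G_u\to N\rtimes F$ that is the identity on $F$ and sends $s$ to $s_o$.

Conversely, let $f\in F$ and $w\in Q$, and put $w'=\rho_u(f)(w)$. Then
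$w'^{-1}fw\in\Delta_u$, so in $G_u$ we have
\[ f(wsw^{-1})f^{-1}=w'sw'^{-1}. \]
Hence $s_w\mapsto wsw^{-1}$ defines a homomorphism $N\rtimes F\to G_u$,
inverse to the first. From now on we identify the two groups. In
particular, for $f\in F$,
\begin{equation}\label{eq-commute}
[s,f]=1 \text{ in } G_u\iff f\in\Delta_u .
\end{equation}

\textbf{Step 2.} The map $nw\mapsto nw\Delta_u$ is a bijection from
$F'=NQ$ onto $G_u/\Delta_u$. So $G_u$ acts on the vertex set $F'$ of $X$.
Explicitly, for $n,n'\in N$, $f\in F$ and $w\in Q$,
\begin{equation}\label{eq-action}
(nf)\cdot(n'w)=n\,({}^fn')\,\rho_u(f)(w).
\end{equation}
The $Q$-edges of $X$ are the pairs $\{n'w,n'w'\}$ with $w,w'$ adjacent in
$T$. The $s$-edges are the pairs $\{n'w,n's_ww\}$. Formula
(\ref{eq-action}) preserves both families, so $G_u$ acts on the tree $X$.
The subgroup $N$ acts by left multiplication, and the stabilizer of the
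vertex $1$ is $\Delta_u$.\vv

\textbf{Step 3.} Let $G_u$ act on $Y$ through its quotient $F$, and
diagonally on $X\times Y$. Suppose that $g\in G_u$ fixes a point of
$X\times Y$. Since $F$ acts freely on $Y$, we have $g\in N$. Since
$N\subset F'$ acts freely on $X$, we have $g=1$. The action on $X\times Y$
is therefore free.

\begin{exem}\label{exem-one}
If $u=1$, then $c$ acts trivially on $X$. So $G_1$ is the subgroup of
$F'\times F$ generated by $(x,x)$, $(y,y)$, $(s,1)$ and $(1,c)$. This is
the fibre product of $F'$ and $F$ over $Q$, a subgroup of the kind
introduced by Mihailova \cite{Mi}.
\end{exem}

\subsection{The Cayley graph}

The orbit map $g\mapsto g\cdot(1,1)$ sends $nf$ to $(n\,p_u(f),f)$. It is
thus a bijection from $G_u$ onto
\[ Z_u=\{(\xi,f)\in F'\times F\mid \pi(\xi)=p_u(f)\}. \]

\begin{lemma}\label{lem-edges}
Two points $(\xi,f)$ and $(\xi',f')$ of $Z_u$ are adjacent in the Cayley
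graph of $G_u$ if and only if one of the following holds:

(a) $f=f'$, and $\xi,\xi'$ are joined by an $s$-edge;

(b) $\xi=\xi'$, and $f,f'$ are joined by a $c$-edge;

(c) $\xi,\xi'$ are joined by a $Q$-edge, and so are $f,f'$.
\end{lemma}

\begin{proof}
Let $g=nf$ and $\xi=n\,p_u(f)$. Since $gs=n\,s_{p_u(f)}f$, the element
$gs$ corresponds to $(\xi s,f)$. Since $p_u(fc)=p_u(f)$, the element $gc$
corresponds to $(\xi,fc)$.

For $z\in\{x^{\pm1},y^{\pm1}\}$, the element $gz$ corresponds to
$(n\,p_u(fz),fz)$. Here $n\,p_u(fz)$ is adjacent to $\xi$, and is the only
vertex of the sheet of $\xi$ lying over $p_u(fz)$. So these four elements
are exactly the neighbours described in (c).
\end{proof}

\begin{theorem}\label{thm-action}
(i) The group $G_u$ acts freely on $X\times Y$. If $g\cdot(1,1)=(\xi,f)$,
then
\[ \tfrac12(|\xi|+|f|)\leq|g|\leq|\xi|+2|f|. \]

(ii) The Cayley graphs of $G_u$ and $G_1$ are isomorphic.
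\end{theorem}

\begin{proof}
(i) Freeness is Step 3. The lower bound holds because an edge of the
Cayley graph moves each coordinate by at most one.

For the upper bound, we join $(1,1)$ to $(\xi,f)$ in two stages. First
move the second coordinate along the geodesic of $Y$ from $1$ to $f$, and
keep the first coordinate in the sheet $Q$. By Lemma \ref{lem-edges}, this
gives a path of length $|f|$ ending at $(p_u(f),f)$.

Next move the first coordinate along the geodesic of $X$ from $p_u(f)$ to
$\xi$, and keep the second coordinate in the sheet $fQ$. This path has
length at most $|p_u(f)|+|\xi|\leq|f|+|\xi|$. Its second coordinate ends
at the unique vertex of $fQ$ lying over $\pi(\xi)=p_u(f)$, which is $f$.

(ii) Let $\theta$ be as in Proposition \ref{prop-theta}. The map
$(\xi,f)\mapsto(\xi,\theta(f))$ is a bijection $Z_1\to Z_u$. It preserves
each of the conditions (a), (b), (c) of Lemma \ref{lem-edges}, and so does
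its inverse.
\end{proof}

\subsection{The word problem}

We first check that $\Omega$ meets every Turing degree.

\begin{exem}\label{exem-S}
Let $\sigma$ be the automorphism of the group $Q$ that exchanges $x$ and
$y$. For $S\subset\N$, define $u_S:Q\to Q$ as follows. If $w$ has reduced
form $x^ny\,v$, where $n\in S$ and $v$ begins with $x$ or $y$, put
$u_S(w)=x^ny\,\sigma(v)$. Otherwise put $u_S(w)=w$.

Thus $u_S$ exchanges two branches of $T$ at each vertex $x^ny$ with
$n\in S$. All these branches are disjoint, so $u_S\in\Omega$. The function
$u_S$ is computable from $S$. Conversely, $n\in S$ if and only if
$u_S(x^nyx)\neq x^nyx$. So $u_S$ and $S$ are Turing equivalent.
\end{exem}

The following theorem answers (Q2) and (Q3).

\begin{theorem}\label{thm-word}
The word problem of $G_u$ is Turing equivalent to $u$. Moreover, the
following conditions are equivalent:

(a) $u$ is computable;

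(b) $G_u$ has solvable word problem;

(c) $G_u$ is recursively presented.

In particular, if $u$ is not computable, then $G_u$ embeds in no finitely
presented group.
\end{theorem}

\begin{proof}
With an oracle for $u$ we can compute $u^{-1}$, since $u$ permutes each
finite ball $B_r$. So we can compute the action $\rho_u$. We can then
rewrite any word in the form $nf$, with $n$ a word in the $s_w$ and $f$ a
word in $x,y,c$. By Step 1, the word is trivial in $G_u$ if and only if
$n$ and $f$ are both freely trivial. So $u$ computes the word problem.

Conversely, (\ref{eq-commute}) gives, for $w,w'\in Q$,
\begin{equation}\label{eq-read}
u(w)=w'\iff [\,s,\ w'^{-1}cw\,]=1 \text{ in } G_u .
\end{equation}
So the word problem computes $u$. This proves the first assertion, and
also (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear.
If (c) holds, then by (\ref{eq-read}) the graph of $u$ is recursively
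enumerable. Since $u$ is defined everywhere, it is computable.

Finally, a finitely generated subgroup of a finitely presented group is
recursively presented.
\end{proof}

We can now answer (Q1).

\begin{theorem}\label{thm-classes}
(i) The groups $G_u$ fall into $2^{\aleph_0}$ commensurability classes.

(ii) There is no Borel function $\iota:\Omega\to\R$ such that
$\iota(u)=\iota(u')$ if and only if $G_u\cong G_{u'}$.
\end{theorem}

\begin{proof}
(i) Commensurable finitely generated groups have Turing equivalent word
problems, and there are $2^{\aleph_0}$ Turing degrees. We conclude by
Example \ref{exem-S} and Theorem \ref{thm-word}.

(ii) For $w\in Q$, let $\alpha$ be the automorphism of $F$ that fixes $Q$
pointwise and sends $c$ to $u(w)^{-1}cw$. Then
$\rho_u\circ\alpha=\rho_{u^w}$, so $\alpha(\Delta_{u^w})=\Delta_u$. Hence
$G_{u^w}\cong G_u$.

A function $\iota$ as in the statement would therefore be $Q$-invariant.
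By Lemma \ref{lem-transitive} and the topological zero--one law
\cite[Theorem 8.46]{Ke}, every invariant Borel subset of $\Omega$ is
meagre or comeagre. Applying this to the preimages of the rational
intervals, we see that $\iota$ is constant on a comeagre set. This set is
uncountable, because $\Omega$ is a Cantor set.

On the other hand, by (\ref{eq-read}), $u$ is determined by the group
$G_u$ together with the quadruple $(x,y,c,s)$. A countable group has only
countably many quadruples of elements. So each isomorphism type occurs for
only countably many $u$, a contradiction.
\end{proof}

\subsection{The case where $\rho_u(F)$ is discrete}

The group $\rho_u(F)=\langle Q,u\rangle$ is discrete in $\Aut(T)$ exactly
when $\rho_u(\Delta_u)$ is finite. The implication (a)$\Rightarrow$(b)
below is an instance of a general fact about separable commensurated
subgroups \cite{CKRW}. We give a direct proof.

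\begin{theorem}\label{thm-rf}
The following conditions are equivalent:

(a) $G_u$ is residually finite;

(b) $\rho_u(\Delta_u)$ is finite;

(c) a finite index subgroup of $G_u$ embeds in a direct product of two
free groups.

They hold for $u=1$, and for only countably many $u$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\Delta^1\subset\Delta_u$ be the subgroup fixing
the four neighbours of $o$. It has finite index. Let
$\gamma_1,\ldots,\gamma_m$ represent the non-trivial left cosets of
$\Delta^1$ in $\Delta_u$. Each $\gamma_i$ moves some neighbour $v_i$ of
$o$, so $[s_{v_i},\gamma_i]\neq1$. Choose a homomorphism $\phi$ from $G_u$
to a finite group that kills none of these commutators, and put
$M=F\cap\ker\phi$.

We claim that $M\cap\Delta_u\subset\Delta^1$. Otherwise
$\gamma_i\epsilon\in M$ for some $i$ and some $\epsilon\in\Delta^1$. As
$\epsilon$ commutes with $s_{v_i}$, the element
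$\phi(\gamma_i)=\phi(\epsilon)^{-1}$ commutes with $\phi(s_{v_i})$, which
is a contradiction.

Now $M$ is normal in $F$, and $F$ is transitive on the vertices of $T$. So
an element of $M$ that fixes a vertex also fixes its neighbours, and hence
acts trivially on $T$. Thus $\rho_u$ is trivial on the finite index
subgroup $M\cap\Delta_u$ of $\Delta_u$.

(b)$\Rightarrow$(c). By (\ref{eq-action}), the action of $f\in F$ on $X$
depends only on $\rho_u(f)$. So the image $H$ of $G_u$ in $\Aut(X)$ is
vertex-transitive, with finite stabilizers. Such a group is virtually free
\cite[II.2.6]{Se}, and $G_u$ embeds in $H\times F$ by Step 3.

(c)$\Rightarrow$(a) is clear.

Condition (b) holds for $u=1$. Condition (c) implies that the word problem
is solvable, so that $u$ is computable by Theorem \ref{thm-word}. There
are only countably many such $u$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

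\section{The recursively presented case}

We now prove Theorem \ref{thm-rp}, whose notation and hypotheses we keep.
If one of the $T_i$ is a point, then $G$ acts freely on the other one, so
$G$ is free and there is nothing to prove. We exclude this case. Since $G$
is finitely generated and acts minimally, it has finitely many orbits of
vertices on each $T_i$.

\begin{lemma}\label{lem-kernel}
Suppose that the action on $T_2$ is not faithful. Then there is a vertex
$v$ of $T_1$ whose stabilizer $G_v$ is recursive.
\end{lemma}

\begin{proof}
If $T_1$ is a line, the action is given by a homomorphism to the infinite
dihedral group, and every vertex stabilizer is recursive. Suppose that
$T_1$ is not a line.

Let $K\neq1$ be the kernel of the action on $T_2$. It acts freely on
$T_1$, so it is a free group. It is not cyclic, since otherwise its axis
would be a proper $G$-invariant subtree. Choose $k_1,k_2\in K$ that do not
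commute, and let $C$ be the centralizer of $\{k_1,k_2\}$ in $G$.

By Lemma \ref{lem-ray}, the axes of $k_1$ and $k_2$ either meet in a
finite segment or are joined by a unique shortest segment. The group $C$
preserves both axes, and hence this segment. As there are no inversions,
$C$ fixes a vertex $v$.

Choose $R$ with $d(v,k_iv)\leq R$ for $i=1,2$. The set
\[ \{k\in K\mid d(v,kv)\leq R\} \]
is finite, because $K$ acts freely and $T_1$ is locally finite. The group
$G_v$ permutes this set by conjugation. So $C$ has finite index in $G_v$.

Since $G$ is recursively presented, $C$ is recursively enumerable. So is
$G_v$, which is a finite union of cosets of $C$. We conclude by Lemma
\ref{lem-recursive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rp}]
We may assume that the action on $T_2$ is not faithful. Let $v_1\in T_1$
be the vertex given by Lemma \ref{lem-kernel}.

Suppose first that the action on $T_1$ is not faithful either. The same
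lemma then gives a vertex $v_2\in T_2$ with recursive stabilizer. Since
the action on the product is free, $\{1\}=G_{v_1}\cap G_{v_2}$ is
recursive.

Suppose now that the action on $T_1$ is faithful. By minimality, $T_1$ is
the convex hull of the orbit $Gv_1$. So $g\neq1$ if and only if
$h^{-1}gh\notin G_{v_1}$ for some $h\in G$. The set $G\setminus\{1\}$ is
therefore recursively enumerable. So is $\{1\}$, by hypothesis, and the
word problem is solvable.
\end{proof}

\end{document}
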